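\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\rad}{\mathfrak r}
\newcommand{\Inv}{\mathrm{Inv}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{hypo}{Hypothesis}
\newtheorem{remark}{Remark}

\title{D\'evissage of a Poisson boundary\\ without convergence or stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the part of the Poisson boundary of a Markov process that comes from a connected Lie group $G$ of symmetries. If the noise along the orbits is non-degenerate infinitely often, and under a mild condition on the centre, the boundary is a bundle of homogeneous spaces of $G$ over the boundary of the quotient process. The quotient process is arbitrary, and no convergence, stationarity or moment assumption is made. If the non-degeneracy is uniform, the fibre is given, up to a finite cover, by the space of linear forms on the Lie algebra that the process contracts. We apply this to products of independent, non identically distributed group elements, to Brownian motion on manifolds with symmetries, and to the relativistic diffusion.
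\end{abstract}

\section{Introduction}

The Poisson boundary of a Markov process records what can still be read on its trajectories after an infinite time, and it parametrizes the bounded harmonic functions. For random walks and left invariant diffusions on a connected Lie group, the central fact of the theory is that this boundary is a homogeneous space. This was proved by Furstenberg \cite{Fu} for semi-simple groups, extended by Azencott \cite{Az} and, under a moment condition, by Raugi \cite{Ra}, and established for all spread out laws by Jaworski \cite{Ja2}. In all these works the same law is used at every step. Entropy methods allow a random environment \cite{KKR}, but they also need stationarity.

\medskip
A process on a manifold with symmetries is seldom of this kind. Typically it can be written $(x_t,g_t)\in X\times G$, where $(x_t)$ is transient, so that the increments of $(g_t)$ are neither independent nor stationary. The d\'evissage problem is to deduce the boundary of $(x_t,g_t)$ from that of $(x_t)$. Angst and Tardif \cite{AT} solved it when $g_t$ converges in $G$ and harmonic functions are continuous: one only has to add the limit $g_\infty$. This is the regime in which the noise along $G$ dies out. When the noise persists, as in all the classical cases above, their method requires one to guess the boundary and to find adapted coordinates. Some assumption is unavoidable, since time dependent random walks on $\R$ can already have non-homogeneous boundaries \cite{CW}. The non-stationary versions of Furstenberg's theorem in \cite{Go,GK} concern the growth of matrix products rather than their boundary.

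\medskip
We solve the d\'evissage problem in the regime of persistent noise. The notation is that of Sect.~\ref{sec.frame}; in particular $G$ is a connected Lie group with Lie algebra $\g$.

\begin{theoA}[Theorem \ref{theo.main} below]
Let $(x_t,g_t)$ be a Markov process on $X\times G$ satisfying Hypotheses 1 to 3. Then $\Inv((x_t,g_t))$ is generated by an equivariant random variable $b_\infty$ whose orbit $G\,b_\infty$ generates $\Inv((x_t))$. Thus, conditionally on $\Inv((x_t))$, the Poisson boundary is a homogeneous space of $G$. The Lie algebra $\h_\infty$ of the stabilizer of $b_\infty$ contains a Cartan subalgebra of $\g$, and $\Inv((x_t,g_t))$ is a finite extension of $\Inv((x_t))\vee\sigma(\h_\infty)$.
\end{theoA}

The extension is trivial when $G$ is solvable, and also when $G$ is semi-simple and the noise is fully non-degenerate. In the latter case the fibre is the Furstenberg boundary, whatever the process $(x_t)$ is. Under a uniform hypothesis, one formula gives $\h_\infty$ for all groups.

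\begin{theoB}[Theorem \ref{theo.ident} below]
Under Hypotheses 1 and 4, there are deterministic times $T_n\to\infty$ such that, almost surely, $\h_\infty$ is the annihilator of
\[
\mathcal S_\infty:=\Big\{\varphi\in\g^*,\ \ \frac1{T_n}\int_0^{T_n}\min\big(1,|\varphi\circ\Ad g_t|\big)\,dt\longrightarrow0\Big\}.
\]
\end{theoB}

To our knowledge, Theorem A is new even for products of independent elements with different laws. Theorem B seems to be new even for a single spread out law without moments, where the boundary is characterized in \cite{Ja2} by a maximality property. Our results are relative ones: they say nothing about $\Inv((x_t))$ itself. We also do not determine the finite extension in general.

The proofs use neither entropy nor Lyapunov exponents. Every non-negligible invariant event almost contains a piece of a $G$-orbit, which is a variant of Jaworski's strong approximate transitivity \cite{Ja1}. We show that the speed along such a piece varies slowly, so that the piece can be concentrated near one boundary point only if it is really contracted. This step borrows an idea from the non-divergence of unipotent flows \cite{Ma}. Contraction then forces the stabilizer to be large.

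\medskip
Sect.~\ref{sec.frame} gives the framework and discusses the hypotheses. Theorems A and B are proved in Sect.~\ref{sec.proof}. Sect.~\ref{sec.appli} contains the applications: independent products (Sect.~\ref{sec.prod}), Brownian motion on manifolds with symmetries (Sect.~\ref{sec.riem}), skew products with an arbitrary clock (Sect.~\ref{sec.skew}) and the relativistic diffusion (Sect.~\ref{sec.dudley}).

\section{The d\'evissage framework}\label{sec.frame}

\subsection{Geometric and probabilistic background}

Let $G$ be a connected Lie group, $\mathcal Z$ its centre, $R$ its solvable radical, $\rad$ the Lie algebra of $R$, and $m$ a right Haar measure. A \emph{window} is a non-empty, relatively compact open set $U\subset G$, and $m_U$ is the normalized restriction of $m$ to $U$. Fix a Euclidean norm on $\g$. For a linear subspace $\h\subset\g$, put
\[
\|g\|_\h:=\max_{|Y|\le1}\dist\big(\Ad(g)Y,\h\big).
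\]
We call $\h$ \emph{contractive} if $\inf_{g\in G}\|g\|_\h=0$.

Let $G$ act continuously on a Polish space $E$. The main case is $E=X\times G$, with $h(x,g)=(x,hg)$. Otherwise, $E$ will be a Riemannian manifold on which $G$ acts as a closed group of isometries. Let $(Z_t)$ be a Markov process on $E$ with infinite lifetime, either in discrete time or with continuous paths. In discrete time, time integrals stand for sums. We write $\Omega$ for the path space, $\Prob_p$ for the law of the process started at $p$, and $\Prob$ for its law under a fixed, arbitrary initial distribution. Equalities of sigma fields are meant up to $\Prob$-negligible sets. A sigma field is a \emph{finite extension} of a smaller one if, conditionally on the latter, it almost surely consists of finitely many atoms.

The group $G$ acts on $\Omega$ and commutes with the time shifts. Let $\Inv$ be the sigma field of shift invariant events, and $\Inv^G$ that of the events in $\Inv$ which are also $G$-invariant. For $A\in\Inv$, martingale convergence gives
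\begin{equation}\label{eq.levy}
\Prob_{Z_t}(A)\longrightarrow\mathbf 1_A
\end{equation}
in probability, and almost surely along rational times.

A \emph{boundary variable} is a shift invariant measurable map $y$ from $\Omega$ to a compact metrizable space with a continuous $G$-action, such that $y(g\omega)=g\,y(\omega)$ for all $g$ and $\omega$. By adding a fixed point to the target, we also allow locally compact targets, and maps which are only defined on an event of $\Inv^G$.

\subsection{Equivariance and non-degeneracy conditions}

\begin{hypo}[Equivariance]
For all $g\in G$ and $p\in E$, the image of $\Prob_p$ under $g$ is $\Prob_{gp}$.
\end{hypo}

For a window $U$ and a probability measure $\pi$ on $E$, put
\[
\mathbb M_{U,\pi}(A):=\int_E\int_U\Prob_{uq}(A)\,m_U(du)\,\pi(dq).
\]
We say that $p\in E$ is \emph{$(U,c)$-spread} if there is $\pi$ such that $\Prob_p(A)\ge c\,\mathbb M_{U,\pi}(A)$ for all $A\in\Inv$.

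\begin{hypo}[Non-degeneracy]
There is a window $U$ with the following property. For $\Prob$-almost every path, one can find $c>0$ and arbitrarily large rational times $t$ at which the orbit $G Z_t$ contains a $(U,c)$-spread point.
\end{hypo}

If every window has this property, we call the process \emph{fully non-degenerate}.

\begin{hypo}[Centre]
Either $G/R$ has finite centre, or the process is fully non-degenerate.
\end{hypo}

\begin{hypo}[Uniform non-degeneracy]
We have $E=X\times G$, and for every $\varepsilon>0$ there are a window $U$ and $c\in(0,1]$ such that, for every $x\in X$, some $\pi$ satisfies
\[
c\,\mathbb M_{U,\pi}(A)\le\Prob_{(x,e)}(A)\le\varepsilon+c^{-1}\mathbb M_{U,\pi}(A)\qquad\text{for all }A\in\Inv.
\]
\end{hypo}

\subsection{Comments on the assumptions}

\subsubsection{On equivariance}

If $E=X\times G$, Hypothesis 1 implies that $(x_t)$ is a Markov process and that
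\[
\Inv^G=\Inv((x_t)).
\]
Indeed, for $A\in\Inv^G$ the function $f(x)=\Prob_{(x,g)}(A)$ does not depend on $g$, and $\mathbf 1_A$ is almost surely the Ces\`aro limit of the martingale $f(x_t)$. The other inclusion is clear.

\subsubsection{On non-degeneracy}

Hypothesis 2 replaces both the convergence and the regularity conditions of \cite{AT}. It follows from a lower bound on a transition density along $G$, or from a Harnack inequality along the orbits. It also follows from Hypothesis 4. It is required only at some times, however rare, and it puts no bound on the size of the increments. Hypothesis 3 is automatic if $G$ is solvable or linear.

Absolute continuity of the increments would not be enough, as the following example in the spirit of \cite{CW} shows. Take $G=\R$, $x_n=n$ and
\[
g_n=\sum_{k=1}^n\big(2^k\epsilon_k+2^{-k}\zeta_k\big),
\]
where all variables are independent, $\epsilon_k$ is uniform on $\{0,1\}$ and $\zeta_k$ is uniform on $[0,1]$. For each $j$, the sequence $g_n$ converges modulo $2^j$. This defines a boundary variable $y$ in the solenoid $\varprojlim\R/2^j\mathbb Z$. Its $\R$-orbit is the class modulo $\mathbb Z$ of the $2$-adic integer $\sum2^k\epsilon_k$. Hence every orbit has probability zero, although $\Inv((x_n))$ is trivial.

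\section{Proof of the main results}\label{sec.proof}

Hypotheses 1 and 2 are in force throughout this section, and $U$ is a window as in Hypothesis 2.

\subsection{Pieces of orbits inside invariant events}

\begin{lemma}\label{lem.piece}
Let $A\in\Inv$ with $\Prob(A)>0$, and let $\varepsilon>0$. There are $g\in G$ and $\omega\in\Omega$ such that $m_U\{u,\ gu\omega\notin A\}<\varepsilon$.
\end{lemma}

\begin{proof}
Choose a path in $A$ along which \eqref{eq.levy} and Hypothesis 2 hold. At a suitable time we have $Z_t=gp$, where $p$ is $(U,c)$-spread and $\Prob_p(g^{-1}A^c)=\Prob_{gp}(A^c)<c\,\varepsilon$. Since $g^{-1}A^c\in\Inv$, we get
\[
\int_E\int_U\Prob_q\{\omega,\ gu\omega\notin A\}\,m_U(du)\,\pi(dq)<\varepsilon,
\]
and Fubini's theorem provides $\omega$.
\end{proof}

In particular:
\begin{equation}\label{eq.null}
\text{if $A\in\Inv$ and $m\{g,\ g\omega\in A\}=0$ for every $\omega$, then $\Prob(A)=0$.}
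\end{equation}
The next lemma, a version of Mackey's point realization theorem, uses only \eqref{eq.null}.

\begin{lemma}\label{lem.model}
There is a boundary variable which generates $\Inv$.
\end{lemma}

\begin{proof}
Since $L^1(\Prob)$ is separable, $\Inv$ is generated by countably many invariant variables $F_j:\Omega\to[0,1]$. The set $L=\{\phi\in L^\infty(G),\ 0\le\phi\le1\}$ is compact and metrizable in the weak$^*$ topology, and $G$ acts continuously on it by $(h\phi)(g)=\phi(gh)$. The map $\omega\mapsto(g\mapsto F_j(g\omega))_j$ is a boundary variable with values in $L^\N$.

Let $\widetilde F_j(\omega)$ be the upper limit of the averages of $g\mapsto F_j(g\omega)$ over the balls of centre $e$ and radius $1/n$, for a right invariant Riemannian metric. It is a Borel function of this boundary variable. For every $\omega$, Lebesgue's differentiation theorem gives $\widetilde F_j(h\omega)=F_j(h\omega)$ for almost every $h$. By \eqref{eq.null}, $\widetilde F_j=F_j$ almost surely.
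\end{proof}

Let $B$ be a compact metrizable $G$-space. For $b\in B$, let $H_b$ be the stabilizer of $b$ and $\h_b$ its Lie algebra. If $b_n\to b$, every limit of the spaces $\h_{b_n}$ is contained in $\h_b$. Therefore $\dim\h_b$ is upper semi-continuous, and $b\mapsto\h_b$ is continuous on each of the $G$-invariant Borel sets
\[
B_k:=\{b\in B,\ \dim\h_b=k\}.
\]

A countable product of boundary variables is a boundary variable. Among those which generate $\Inv$, we can thus choose one, $b_\infty:\Omega\to B$, for which $\E[\dim\h_{b_\infty}]$ is minimal. We can also require that it has, among its coordinates, countably many $G$-invariant variables generating $\Inv^G$. Put $H_\infty=H_{b_\infty}$ and $\h_\infty=\h_{b_\infty}$. Comparing $b_\infty$ with $(b_\infty,y)$, we see that
\begin{equation}\label{eq.min}
\h_\infty\subset\h_y\quad\text{almost surely, for every boundary variable }y.
\end{equation}

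\subsection{From concentration to contraction}

The following deterministic lemma is the heart of the proof. It holds for any window. The orbits in $B$ are not yet known to be locally closed, so a piece of an orbit might return very many times near a given point.

\begin{lemma}\label{lem.key}
Let $b_0\in B_k$ and $\kappa\in(0,1)$. There are an open neighbourhood $V$ of $b_0$ in $B_k$ and $\delta>0$ such that, for all $g\in G$ and $b\in B$,
\[
m_U\{u,\ gub\notin V\}\le\delta\quad\Longrightarrow\quad m_U\{u,\ \|g\|_{\h_{gub}}\ge\kappa\}\le\kappa.
\]
\end{lemma}

\begin{proof}
We may assume $k<\dim\g$. We have $\|g\|_\h\le\|gu\|_\h\,\|\Ad u^{-1}\|$, and the last factor is bounded on $U$. Letting $Y$ run through a basis and decreasing $\kappa$, it is therefore enough to obtain, for a fixed $Y\in\g$, the conclusion
\begin{equation}\label{eq.goal}
m_U\{u,\ \dist(\Ad(gu)Y,\h_{gub})\ge\kappa\}\le\kappa.
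\end{equation}
Put $\delta=\kappa/7$, and let $\mathfrak v$ be the orthogonal complement of $\h_{b_0}$.

\medskip\noindent\emph{Step 1: slow variation.}
Let $\mathcal P$ be the space of functions on $G$ which are polynomials of degree at most $k+1$ in the entries of $\Ad u$. It is a finite dimensional space of analytic functions. We claim that there is $\tau>0$ such that every $p$ in $\mathcal P$ or in $\mathcal P\otimes\mathfrak v$ satisfies
\begin{equation}\label{eq.slow}
|p(ue^{tY})-p(u)|\le\tfrac1{17}|p(u)|\qquad(0\le t\le\tau)
\end{equation}
for all $u$ outside a set of $m_U$-measure at most $\delta$.

Indeed, normalize $p\ne0$ to lie in the unit sphere for some norm. Since $G$ is connected, the zero set of $p$ is negligible. By compactness of the sphere, there is $s>0$ such that $m_U\{|p|\le s\}\le\delta$ for all such $p$. On the other hand $|p(ue^{tY})-p(u)|\le Ct$ for $u\in U$ and $0\le t\le1$, with a uniform constant. The claim follows. Decreasing $\tau$, we can also assume that, for $u$ outside another set of measure at most $\delta$, we have $ue^{tY}\in U$ for all $t\in[0,\tau]$.

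\medskip\noindent\emph{Step 2: choice of $V$.}
For $\rho>0$, consider the compact set
\[
C_\rho:=\{\exp(w+w'),\ \ w\in\mathfrak v,\ \rho/2\le|w|\le\rho,\ \ w'\in\g,\ |w'|\le\rho/4\}.
\]
Near $e$, the closed subgroup $H_{b_0}$ coincides with the exponential of a neighbourhood of $0$ in $\h_{b_0}$. So it does not meet $C_\rho$ when $\rho$ is small. Moreover, a curve in $G$ with $a(0)=e$ and $\dot a a^{-1}=z$ satisfies
\[
\log a(t)=\int_0^tz+O(\rho^2)\qquad\text{as long as}\quad\int_0^t|z|\le2\rho.
\]
Fix $\rho\le\kappa\tau$ so small that $C_\rho\cap H_{b_0}=\emptyset$ and that this error is at most $\rho/8$. By compactness, there is a neighbourhood $V$ of $b_0$ in $B_k$ such that $C_\rho V\cap V=\emptyset$. Shrink it so that $\g=\mathfrak v\oplus\h_{b'}$ for all $b'\in V$.

\medskip\noindent\emph{Step 3: the speed along the orbit.}
Suppose that $\Delta:=\{u\in U,\ gub\notin V\}$ has $m_U$-measure at most $\delta$. Then $b\in B_k$. Whenever $\h_{gub}=\Ad(gu)\h_b$ is transverse to $\mathfrak v$, let $z(u)$ be the projection of $\Ad(gu)Y$ on $\mathfrak v$ parallel to $\h_{gub}$. By Cramer's rule,
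\[
z=p/q,\qquad p\in\mathcal P\otimes\mathfrak v,\quad q\in\mathcal P,
\]
where $q(u)\neq0$ expresses transversality. The functions $p$ and $q$ depend on $g$ and $b$, but $\tau$ does not.

Discard $\Delta$ and the three exceptional sets of Step 1, and let $u$ be a remaining point with $|z(u)|\ge\kappa$. Put $z_t=z(ue^{tY})$. By \eqref{eq.slow}, $z_t$ is defined on $[0,\tau]$ and $|z_t-z_0|\le|z_0|/8$.

Let $\beta=gub$ and $\Xi=\Ad(gu)Y$, so that $gue^{tY}b=e^{t\Xi}\beta$. The vector $\Xi-z_t$ belongs to the stabilizer algebra of this point. Hence, in the manifold $G/H_\beta$, the curve $e^{t\Xi}\beta$ is an integral curve of the time dependent vector field induced by $z_t$. By uniqueness,
\[
gue^{tY}b=a(t)\beta,\qquad\text{where}\quad \dot aa^{-1}=z_t,\quad a(0)=e.
\]
Put $T=\rho/|z_0|\le\tau$. For $t\in[T/2,T]$ we have $|\log a(t)-tz_0|\le\rho/4$, so $a(t)\in C_\rho$. As $\beta\in V$, it follows that $ue^{tY}\in\Delta$. Therefore
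\[
\sup_{T>0}\frac1T\int_0^T\mathbf 1_\Delta(ue^{tY})\,dt\ge\frac12 .
\]
The flow $u\mapsto ue^{tY}$ preserves $m$. By Wiener's maximal ergodic inequality, the points $u$ with this property have $m_U$-measure at most $3\delta$. Altogether, $|z(u)|<\kappa$ outside a set of measure at most $7\delta=\kappa$. Since $\dist(\Ad(gu)Y,\h_{gub})\le|z(u)|$, this proves \eqref{eq.goal}.
\end{proof}

\begin{prop}\label{prop.contr}
Almost surely, $\h_\infty$ is contractive.
\end{prop}

\begin{proof}
Otherwise, for some $k$ and some $\kappa\in(0,1/2)$, the law of $b_\infty$ charges the Borel set $A=\{b\in B_k,\ \inf_g\|g\|_{\h_b}\ge\kappa\}$. Choose $b_0\in A$ in the support of its restriction to $A$, and take $V,\delta$ from Lemma \ref{lem.key}. Lemma \ref{lem.piece}, applied to $\{b_\infty\in A\cap V\}$, gives $g$ and $b$ such that
\[
m_U\{u,\ gub\notin A\cap V\}<\min(\delta,1/2).
\]
By Lemma \ref{lem.key}, some $u$ satisfies both $gub\in A$ and $\|g\|_{\h_{gub}}<\kappa$, a contradiction.
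\end{proof}

\subsection{Contractive subalgebras}

\begin{prop}\label{prop.alg}
Let $\h$ be a contractive subalgebra of $\g$, and $N$ its normalizer in $G$.
\begin{enumerate}
\item The image $\mathfrak q$ of $\h$ in $\g/\rad$ is parabolic, and $\rad=[\g,\rad]+\h\cap\rad$.
\item There is $D\in\h$ such that all eigenvalues of $\ad D$ on $\g/\h$ have non-zero real part. Hence $\h$ is the Lie algebra of $N$, and it contains a Cartan subalgebra of $\g$.
\item The orbit $\Ad(G)\h$ is locally closed in the Grassmannian.
\item The group $N/N^\circ$ embeds in $Q/Q^\circ$, where $Q$ is the normalizer of $\mathfrak q$ in $G/R$. Thus $N$ is connected if $G$ is solvable, and $N/N^\circ$ is finite if $G/R$ has finite centre. In all cases $N^\circ\mathcal Z$ has finite index in $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a Levi subgroup, $\mathfrak s$ its Lie algebra, and $S=K\exp(\overline{\mathfrak a^+})K$ a Cartan decomposition. The linear semi-simple group $\Ad S$ has finite centre, so $\Ad K$ is compact.

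Choose ideals $\g=\g^0\supset\g^1=[\g,\rad]\supset\g^2\supset\dots\supset0$ such that $W_i=\g^i/\g^{i+1}$ is irreducible for $i\ge1$. The algebra $W_0=\mathfrak s\oplus\mathfrak z$ is reductive, with centre $\mathfrak z=\rad/[\g,\rad]$. The ideal $[\g,\rad]$ acts trivially on $W_0$ and on every irreducible module, so each $W_i$ is an $\mathfrak s\oplus\mathfrak z$-module. The centre $\mathfrak z$ acts trivially on $W_0$ and, by Schur's lemma, by real or complex scalars on the other $W_i$. We can therefore write
\[
W_i=\bigoplus_{\chi\in(\mathfrak a\oplus\mathfrak z)^*}W_{i,\chi},
\]
where, for suitable norms and every $A\in\mathfrak a\oplus\mathfrak z$, the element $\exp A$ acts on $W_{i,\chi}$ as a similarity of ratio $e^{\chi(A)}$. Let $\h^i$ be the image of $\h\cap\g^i$ in $W_i$.

Take $g_n$ with $\|g_n\|_\h\to0$. Multiplying on the right by elements of $K$, we may assume that $g_n=k_nd_n$, with $k_n\in K$ and $d_n\in\exp(\overline{\mathfrak a^+})R$. We may also assume that $\Ad k_n\to\Ad k$. The element $d_n$ acts on all the $W_i$ as $\exp A_n$, for some $A_n\in\overline{\mathfrak a^+}+\mathfrak z$.

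Since $\g^i/(\h\cap\g^i)$ embeds in $\g/\h$, we have $\dist(g_nw_n,\h^i)\to0$ for every bounded sequence $w_n\in W_i$. Suppose that $\chi(A_n)\ge0$ for all $n$, and let $w\in W_{i,\chi}$. Taking $w_n=d_n^{-1}w$, we find $kw\in\h^i$. After replacing $\h$ by $\Ad(k^{-1})\h$, we conclude that $\h^i\supset W_{i,0}$ for every $i$, and that $\h^0$ contains $\mathfrak z$ and the minimal parabolic subalgebra of $\mathfrak s$ defined by $\mathfrak a^+$. This proves point 1.

Let $D\in\h$ project to an element of $\mathfrak a\oplus\mathfrak z$ on which no non-zero weight $\chi$ vanishes. The space $\g/\h$ has a filtration with quotients $W_i/\h^i$, on which the eigenvalues of $\ad D$ have non-zero real parts. If $Y$ normalizes $\h$, then $[D,Y]\in\h$, so $Y\in\h$. Also, $\h$ contains the generalized kernel of $\ad D$, and such a kernel always contains a Cartan subalgebra. This proves point 2.

By point 1, $\g=[\g,\g]+\h$, so $G=G'N^\circ$, where $G'$ is the derived group. By Chevalley's theorem \cite[Cor.~7.9]{Bo}, the derived algebra of a linear Lie algebra is algebraic. Thus $\Ad G'$ is the identity component of a real algebraic group, and its orbits are locally closed. This proves point 3.

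By point 1 again, $R/(R\cap N)$ is an orbit of the connected unipotent group $\exp\ad[\g,\rad]$. It is thus simply connected, and $R\cap N$ is connected. As $N^\circ$ maps onto $Q^\circ$, the map $N/N^\circ\to Q/Q^\circ$ is injective. Finally, $Q^\circ$ and the centre of $G/R$ generate a subgroup of finite index in $Q$. The image of $\mathcal Z$ has finite index in the centre of $G/R$, because $\Ad S$ has finite centre. This proves point 4.
\end{proof}

\subsection{Homogeneity of the fibres}

\begin{theo}\label{theo.main}
Under Hypotheses 1 to 3, the generator $b_\infty$ of $\Inv$ has the following properties.
\begin{enumerate}
\item It takes its values almost surely in a $G$-invariant Borel set $B^*$, on which there is a Borel map $\ell$ whose level sets are exactly the $G$-orbits. Moreover $\sigma(\ell(b_\infty))=\Inv^G$.
\item Almost surely, $\h_\infty$ contains a Cartan subalgebra of $\g$ and projects onto a minimal parabolic subalgebra of $\g/\rad$. It is the smallest boundary variable whose values are almost surely contractive subalgebras.
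\item Almost surely, $H_\infty$ has finite index in the normalizer of $\h_\infty$. The sigma field $\Inv$ is a finite extension of $\Inv^G\vee\sigma(\h_\infty)$, and the two coincide if this index is almost surely one.
\end{enumerate}
\end{theo}

Before the proof, we note a consequence of full non-degeneracy.

\begin{lemma}\label{lem.pair}
Suppose that the process is fully non-degenerate. Let $K_0\subset G$ be compact, and let $A\subset B$ be a Borel set with $\Prob(b_\infty\in A)>0$. There is $b\in B$ such that, for each $k\in K_0$, some $h\in G$ satisfies $hb\in A$ and $hkb\in A$. In particular, $\mathcal Z\subset H_\infty$ almost surely.
\end{lemma}

\begin{proof}
Take windows $U_0$ and $U\supset U_0\cup U_0K_0$. By Lemma \ref{lem.piece}, there are $g$ and $b$ such that $\Delta=\{u\in U,\ gub\notin A\}$ satisfies $m(\Delta)<m(U_0)/2$. As $m$ is right invariant, we can choose $u\in U_0$ outside $\Delta\cup\Delta k^{-1}$, and put $h=gu$.

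If $z\in\mathcal Z$ moved $b_\infty$ with positive probability, we could find $A$ as above with $zA\cap A=\emptyset$. This contradicts the first assertion for $K_0=\{z\}$. It remains to let $z$ run through a countable dense subset of $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.main}]
Let $B^*$ be the set of $b\in B$ for which $\h_b$ is contractive. If the process is fully non-degenerate, we also require that $\mathcal Z\subset H_b$. This is a $G$-invariant Borel set, of full measure by Proposition \ref{prop.contr} and Lemma \ref{lem.pair}. Write $N_b$ for the normalizer of $\h_b$. By Proposition \ref{prop.alg} and Hypothesis 3, the set $N_b\,b$ is finite for every $b\in B^*$.

Let $(O_j)$ be a countable basis of the topology of $B$, and put $\ell(b)=(\mathbf 1_{GO_j}(b))_j$. This map is Borel and $G$-invariant. Suppose that $b,b'\in B^*$ and $\ell(b)=\ell(b')$, which means that the two orbits have the same closure. By semi-continuity, $b$ and $b'$ lie in the same $B_k$. By continuity on $B_k$, the orbits of $\h_b$ and $\h_{b'}$ have the same closure. Being locally closed, these two orbits are equal, and we may assume that $\h_{b'}=\h_b$.

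Take $g_n$ with $g_nb\to b'$. Then $\Ad(g_n)\h_b\to\h_b$. The locally closed orbit of $\h_b$ is homeomorphic to $G/N_b$, so $g_n=\epsilon_n\nu_n$ with $\epsilon_n\to e$ and $\nu_n\in N_b$. Thus $\nu_nb\to b'$, and $b'$ belongs to the finite set $N_b\,b$. Hence $\ell$ separates the orbits in $B^*$. By Lusin's separation theorem, every $G$-invariant Borel function on $B^*$ is then a Borel function of $\ell$. This applies to the coordinates of $b_\infty$ which generate $\Inv^G$, and point 1 follows.

The fibres of the Borel map $b\mapsto(\ell(b),\h_b)$ on $B^*$ are the finite sets $N_b\,b$. This gives point 3, since an injective Borel map generates the Borel sigma field.

Let $\mathfrak k$ be a boundary variable whose values are contractive subalgebras. By \eqref{eq.min}, $\h_\infty$ normalizes $\mathfrak k$, so $\h_\infty\subset\mathfrak k$ by Proposition \ref{prop.alg}.

It remains to show that the parabolic image of $\h_\infty$ is minimal. This is a form of the amenability of Poisson boundaries \cite{Zi}. Let $\mathbb F$ be the compact space of minimal parabolic subalgebras of $\g/\rad$, and $\lambda_0$ its $K$-invariant probability measure. There is an equivariant Borel map $p\mapsto\lambda_p$ from $E$ to the probability measures on $\mathbb F$. For $E=X\times G$, take $\lambda_{(x,g)}=g\lambda_0$. For a closed group of isometries, the action is proper, and we normalize $\int\psi(g^{-1}p)\,g\lambda_0\,dg$, where $\psi$ is a cut-off function and $dg$ a left Haar measure. Put
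\[
\Lambda_T=\frac1T\int_0^T\lambda_{Z_t}\,dt .
\]
The probability measures on $\mathbb F$ form a compact convex set which embeds affinely in a Hilbert space. By Mazur's lemma, there are convex combinations of $(\Lambda_T)_{T\ge n}$, with deterministic coefficients, which converge almost surely as $n\to\infty$. Each $\Lambda_T$ is equivariant, and a time shift by $s$ changes it by at most $2s/T$ in total variation. So the limit is a boundary variable, and by \eqref{eq.min} it is fixed by $H_\infty^\circ$. By Moore's theorem \cite{Mo}, the stabilizer of a probability measure on $\mathbb F$ in the adjoint group of $\g/\rad$ is amenable. A parabolic subgroup is amenable only if it is minimal, which completes point 2.
\end{proof}

\begin{coro}\label{coro}
Assume Hypotheses 1 and 2.
\begin{enumerate}
\item If all the eigenvalues of all the $\ad Y$ are purely imaginary, then $\Inv=\Inv^G$.
\item If $G$ is solvable, then $\Inv=\Inv^G\vee\sigma(\h_\infty)$.
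\item If $G$ is semi-simple and the process is fully non-degenerate, then $\Inv=\Inv^G\vee\sigma(\xi_\infty)$, where $\xi_\infty:=\h_\infty$ is a point of the Furstenberg boundary $\mathbb F$.
\end{enumerate}
\end{coro}

\begin{proof}
In the first case $G/R$ is compact, and $\h_\infty=\g$ by Proposition \ref{prop.alg}. In the second, $N_b$ is connected, so $H_b=N_b$.

In the third case, we may assume that $\h_b\in\mathbb F$ for all $b\in B^*$. Choose a compact set $K_0$ such that $K\subset K_0\mathcal Z$. By the Iwasawa decomposition, $Gb=K_0b$ for every $b\in B^*$. Suppose that the $G$-invariant set $B'=\{b\in B^*,\ H_b\ne N_b\}$ has positive measure. For $b\in B'$, let $d(b)>0$ be the distance from $b$ to the other points of $N_b\,b$. The sets $B'$ and $\{d<s\}$ are analytic, hence universally measurable. So there is a Borel set $A\subset B'$ of positive measure whose diameter is less than $\inf_Ad$. Two distinct points of $A$ in the same orbit then have different stabilizer algebras.

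Take $b$ from Lemma \ref{lem.pair}. It lies in $B'$, so some $k\in K_0$ satisfies $kb\ne b$ and $\h_{kb}=\h_b$. The points $hb$ and $hkb$ of $A$ give a contradiction.
\end{proof}

\begin{remark}\label{rem.local}
So far, Hypothesis 2 was used only through Lemma \ref{lem.piece}. If it holds only on an invariant event, Theorem \ref{theo.main} and Corollary \ref{coro} remain valid conditionally on that event.
\end{remark}

\subsection{Reading the boundary on the trajectory}

Let $E=X\times G$. Given times $T_n\to\infty$, define $\mathcal S_\infty$ as in Theorem B. It is a linear subspace of $\g^*$ which depends on the path in a shift invariant and equivariant way. It has a Borel graph with closed sections, so it is a boundary variable.

\begin{theo}\label{theo.ident}
Under Hypotheses 1 and 4, $\|g_t\|_{\h_\infty}$ tends to $0$ in probability. Every sequence of times tending to infinity has a subsequence $(T_n)$ for which $\h_\infty$ is almost surely the annihilator of $\mathcal S_\infty$.
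\end{theo}

\begin{proof}
Fix $\varepsilon\in(0,1)$, take $U,c$ from Hypothesis 4, and put $\kappa=c\,\varepsilon$. Given $(x,g)$, let $\mathbb Q=\int\Prob_q\,\pi(dq)$, where $\pi$ is associated with $x$. By equivariance, for every Borel set $A\subset B$,
\[
c\,\E_{\mathbb Q}\big[m_U\{u,\ gub_\infty\in A\}\big]\le\Prob_{(x,g)}(b_\infty\in A)\le\varepsilon+c^{-1}\E_{\mathbb Q}\big[m_U\{u,\ gub_\infty\in A\}\big].
\]
Let $(V,\delta)$ be a pair given by Lemma \ref{lem.key}, and suppose that
\begin{equation}\label{eq.conc}
\Prob_{(x,g)}(b_\infty\notin V)\le c\,\delta\kappa .
\end{equation}
By the left inequality and Markov's inequality, the assumption of Lemma \ref{lem.key} holds for $(g,b_\infty)$ with $\mathbb Q$-probability at least $1-\kappa$. The right inequality, with $A=\{b,\ \|g\|_{\h_b}\ge\kappa\}$, then yields
\[
\Prob_{(x,g)}\big(\|g\|_{\h_\infty}\ge\varepsilon\big)\le\varepsilon+2\kappa/c=3\varepsilon .
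\]
Countably many of the sets $V$ cover $B$. By \eqref{eq.levy}, the probability that $(x_t,g_t)$ satisfies \eqref{eq.conc} for one of them tends to one. The Markov property gives $\limsup_t\Prob(\|g_t\|_{\h_\infty}\ge\varepsilon)\le3\varepsilon$, which proves the first assertion.

Consequently $T^{-1}\int_0^T\min(1,\|g_t\|_{\h_\infty})\,dt$ tends to $0$ in $L^1$, hence almost surely along a subsequence $(T_n)$. For this subsequence, the annihilator $\mathfrak k$ of $\mathcal S_\infty$ is contained in $\h_\infty$. By \eqref{eq.min}, $\h_\infty$ normalizes $\mathfrak k$, so $\mathfrak k$ is a subalgebra. Summing the condition defining $\mathcal S_\infty$ over a basis of that space gives $\inf_t\|g_t\|_{\mathfrak k}=0$. Thus $\mathfrak k$ is contractive. By Proposition \ref{prop.alg} it is its own normalizer, and $\mathfrak k=\h_\infty$.
\end{proof}

\section{Examples of application}\label{sec.appli}

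\subsection{Products of independent group elements}\label{sec.prod}

Let $g_n=h_1\cdots h_n$, where the $h_n$ are independent with laws $\mu_n$. Recall that a law is \emph{spread out} if one of its convolution powers is not singular with respect to $m$.

\begin{theo}\label{theo.prod}
Let $U$ be a window and $c>0$.
\begin{enumerate}
\item Suppose that $G/R$ has finite centre and that $\mu_n\ge c\,m_U$ for infinitely many $n$. Then the tail sigma field of $(g_n)$ is generated by an equivariant variable with values in a single homogeneous space of $G$.
\item Suppose that $G$ is semi-simple, that $e\in U$ and that $\mu_n\ge c\,m_U$ for all $n$. Then $g_n\lambda_0$ converges almost surely to a Dirac mass $\delta_{\xi_\infty}$ on $\mathbb F$, and $\xi_\infty$ generates the tail sigma field.
\item Suppose that $G/R$ has finite centre and that all the $\mu_n$ are equal to a spread out law $\mu$. Then, for suitable $(T_n)$, the sigma field $\Inv((g_n))$ is a finite extension of $\sigma(\mathcal S_\infty)$. The two coincide if $G$ is solvable.
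\end{enumerate}
\end{theo}

\begin{proof}
The tail sigma field is the invariant sigma field of the chain $(n,g_n)$, for which $\Inv^G$ is trivial. The point $(n-1,e)$ is $(U,c)$-spread when $\mu_n\ge c\,m_U$. So point 1 follows from Theorem \ref{theo.main}.

In point 2, the convolution powers of $m_U$ dominate a multiple of $m_{U'}$ for any given window $U'$. Hence all the points $(n,e)$ are $(U',c')$-spread, with $c'$ independent of $n$, and Corollary \ref{coro} applies. Take $U'$ so large that $m_{U'}*\delta_\xi\ge c''\lambda_0$ for all $\xi\in\mathbb F$. The conditional law of $\xi_\infty$ given $h_1,\dots,h_n$ then dominates $c'c''g_n\lambda_0$. It tends to $\delta_{\xi_\infty}$, hence so does $g_n\lambda_0$.

In point 3 we take $X$ to be a point. Given $\varepsilon$, some power $\mu^{*k}$ dominates $\phi\,m$, where $\phi$ is continuous, compactly supported, and of integral greater than $1-\varepsilon$. Since $\Prob_e(A)=\int\Prob_h(A)\,\mu^{*k}(dh)$, Hypothesis 4 holds with $\pi=\delta_e$ and the window $\{\phi>s\}$, for small $s>0$. Theorems \ref{theo.main} and \ref{theo.ident} and Corollary \ref{coro} give the result.
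\end{proof}

\subsection{Brownian motion on manifolds with symmetries}\label{sec.riem}

Let $M$ be a complete connected Riemannian manifold with Ricci curvature bounded below, and $G$ a closed connected group of isometries. Each $Y\in\g$ defines a Killing field $Y^M$. We measure the scale of the orbit of $p$ by
\[
r(p):=\inf_{q\in Gp}\ \max_{|Y|\le1}|Y^M(q)|.
\]

\begin{theo}
Suppose that the Brownian motion $(Z_t)$ on $M$ satisfies $\liminf_{t\to\infty}r(Z_t)<\infty$ almost surely. Then Theorem \ref{theo.main} and Corollary \ref{coro} apply. In particular, the Poisson boundary of $M$ is a bundle of homogeneous spaces of $G$ over the Poisson boundary of the projected process on $M/G$.
\end{theo}

\begin{proof}
The lifetime is infinite, and Hypothesis 1 is clear. For $A\in\Inv$, the function $f(p)=\Prob_p(A)$ is harmonic and non-negative. Unless it vanishes, the Cheng--Yau estimate \cite{CY} gives $|\nabla\log f|\le C$, where $C$ depends only on $M$.

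If $\max_{|Y|\le1}|Y^M(q)|<a$, the map $u\mapsto uq$ is $a$-Lipschitz for the left invariant metric of $G$. For any window $U$ we thus have $f(q)\ge c\,f(uq)$ for all $u\in U$, with $c=c(U,a)>0$. So $q$ is $(U,c)$-spread, with $\pi=\delta_q$. The sets $\{r<a\}$ are open, and almost every path visits one of them at arbitrarily large rational times. The process is therefore fully non-degenerate.
\end{proof}

\subsection{Skew products with an arbitrary clock}\label{sec.skew}

Here the result of \cite{AT} and ours together cover all cases. Let $(x_t)$ be any diffusion with infinite lifetime on a manifold $X$, and $W$ an independent Brownian motion in $\g$. Consider the Stratonovich equation
\[
dg_t=g_t\circ\Big(\sqrt{\tau(x_t)}\,\sigma(x_t)\,dW_t+\tau(x_t)\,v(x_t)\,dt\Big).
\]
The coefficients are continuous, $\sigma$, $\sigma^{-1}$ and $v$ are bounded, and $\tau>0$ is arbitrary. An example is Brownian motion on a stochastically complete warped product $X\times_fG$, with $\tau=f^{-2}$. Put $\Theta=\int_0^\infty\tau(x_t)\,dt$.

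\begin{theo}
On $\{\Theta<\infty\}$, the process $g_t$ has a limit $g_\infty$, and $\Inv=\Inv((x_t))\vee\sigma(g_\infty)$. On $\{\Theta=\infty\}$, the conclusions of Theorem \ref{theo.main} and Corollary \ref{coro} hold.
\end{theo}

\begin{proof}
Given the path $(x_t)$, and in the time scale $s=\int_0^t\tau(x_r)\,dr$, the process $g$ has generator $\frac12\sum a_{ij}(s)Y_iY_j+v(s)$. Here the $Y_i$ form a basis of left invariant fields, and the coefficients are bounded and uniformly elliptic. Its transition densities at time one are bounded below on each window, by a constant which does not depend on the path $(x_t)$, see \cite{Ar}.

Apply the strong Markov property at the time when $s=1$. For every window $U$, the point $(x,e)$ is then $(U,c_U\Prob_x(\Theta>1))$-spread, with $c_U>0$. On $\{\Theta=\infty\}$ we have $\Prob_{x_t}(\Theta>1)\to1$ by \eqref{eq.levy}. The process is thus fully non-degenerate on this event, and Remark \ref{rem.local} applies.

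On $\{\Theta<\infty\}$ the limit $g_\infty$ exists, and we argue as in \cite{AT}. Property \eqref{eq.null} holds because $g_1$ has a density given $x_1$. So Lemma \ref{lem.model} provides a boundary variable $b$ generating $\Inv$. The variable $g_\infty^{-1}b$ is $G$-invariant, hence $\Inv((x_t))$-measurable, and $b=g_\infty(g_\infty^{-1}b)$.
\end{proof}

\subsection{The relativistic diffusion in Minkowski space}\label{sec.dudley}

We finally show on a known case how the size of the stabilizer identifies a boundary without any change of coordinates. For $d\ge2$, Dudley's diffusion is a projection of a left invariant diffusion on the Poincar\'e group $G=SO_0(1,d)\ltimes\R^{1,d}$. The generator of the latter is $\frac{\sigma^2}2\sum V_i^2+V_0$, where $V_1,\dots,V_d$ are the boosts and $V_0$ is the time translation. The velocity converges in direction to a null line $L$, and the position converges modulo $L^\perp$, see \cite{Ba}. This defines an asymptotic affine null hyperplane $\Pi$, which is a boundary variable. Bailleul \cite{Ba} proved that $\Pi$ generates the invariant sigma field; other proofs are in \cite{BR,AT}.

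The fields $V_0,\dots,V_d$ generate $\g$. By H\"ormander's theorem, the law of $g_t$ at an independent exponential time is spread out, so Theorem \ref{theo.main} applies with $X$ a point. Choose the origin in $\Pi$. The stabilizer of $\Pi$ is then $P\ltimes L^\perp$, where $P$ is the stabilizer of $L$. The group $P$ is a connected minimal parabolic subgroup, with Lie algebra $\mathfrak p$.

By \eqref{eq.min} and Theorem \ref{theo.main}, $\h_\infty$ is contained in $\mathfrak p\ltimes L^\perp$ and projects onto $\mathfrak p$. The algebra $\mathfrak p$ acts on $L^\perp/L$ by skew-symmetric maps. By point 2 of Proposition \ref{prop.alg}, $\h_\infty\cap L^\perp$ must therefore project onto $L^\perp/L$. Being $\mathfrak p$-invariant, it also contains $L$. Thus $\h_\infty=\mathfrak p\ltimes L^\perp$, and its normalizer is connected by point 4 of the same proposition. We conclude that $\Inv=\sigma(\h_\infty)=\sigma(\Pi)$, which gives Bailleul's theorem.

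\end{document}
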